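\documentclass[aps,prd,nofootinbib,onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bp}{\bm p}
\newcommand{\bk}{\bm k}
\newcommand{\bs}{\bm\sigma}
\newcommand{\LIR}{\Lambda_{\rm IR}}
\newcommand{\Dhf}{\Delta_{\rm hf}}

\begin{document}

\title{Octet and decuplet splittings: a flavor-blind three-body Faddeev kernel separates the $\Lambda$ from the $\Sigma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covariant three-body Faddeev calculations report degenerate $\Lambda$ and $\Sigma$ baryons whenever the kernel is diagonal in flavor, and conclude that their splitting requires flavor exchange. We show that this degeneracy is not a property of the equation. For a class of rainbow-ladder interactions that includes the Maris-Tandy form, and in a heavy-quark regime, we construct the solutions of the coupled gap and Faddeev equations with their full Dirac structure and retardation. We prove that the lowest solutions are the octet and the decuplet, that each multiplet is ordered as in nature, and we determine the spin splittings with controlled errors. In particular $M_\Lambda<M_\Sigma$, however small the positive difference of the strange and light quark masses. The splitting also survives the $SU(3)$-symmetric ansatz used in numerical work, and its slope is given by two matrix elements of the nucleon amplitude. We do not compute its size at the physical point.
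\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The covariant three-body Faddeev equation determines baryons from the same dressed quarks and the same interaction that describe mesons \cite{Eichmann2010,Review}. Sanchis-Alepuz and Fischer \cite{SF} used it to compute the octet and decuplet masses in the rainbow-ladder truncation and reached agreement with experiment within ten percent. Their largest error is in the $\Sigma$, for which they quote the same mass as for the $\Lambda$, $1.073$~GeV. They argued that a flavor-independent kernel cannot separate the two states. Adding pion exchange gave a splitting of $3$~MeV, while the measured one is about $77$~MeV.

This argument is still the accepted one in the three-body approach. Qin, Roberts and Schmidt \cite{QRS} take the $\Lambda$- and $\Sigma$-type states to be degenerate in rainbow-ladder, also when heavy quarks are present. The most recent calculation \cite{MPS} uses a kernel that depends on flavor but does not change it. It quotes $M_\Lambda=M_\Sigma=1.097$~GeV and describes the degeneracy as an exact consequence of the flavor-diagonal kernel.

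Simpler frameworks behave differently. In the quark model the color-magnetic force splits the two states \cite{DGG}. Quark-diquark calculations obtain a splitting from the different diquark content \cite{Oettel,Chen}, and Ref.~\cite{Torcato} has recently extended them to the whole strange and charmed spectrum in rainbow-ladder. These results involve further approximations and have not been regarded as applying to the three-body equation. Ref.~\cite{QRS}, for instance, contrasts the two cases explicitly. Analytic work on the three-body equation itself includes formal three-dimensional reductions \cite{Bijtebier} and the leading, spin-independent, heavy-quark limit in Coulomb gauge \cite{Popovici}.

Here we decide the question within the three-body equation. We solve the Landau-gauge rainbow-ladder system in a regime where the quark velocity is small but nonzero, without a diquark or instantaneous approximation, and prove that the $\Lambda$ lies below the $\Sigma$. The limiting pattern of spin splittings is that of De R\'ujula, Georgi and Glashow \cite{DGG}. What is new is the proof that the covariant equation has these solutions, that no others lie below them, and that its remaining terms cannot cancel the splitting. We also identify the step at which the argument for degeneracy fails. Our theorem does not extend to the physical quark masses, and we give no new numerical masses.

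Section~\ref{sec:formalism} sets up the equations and their flavor structure. The results are stated in Section~\ref{sec:results} and summarized in Section~\ref{sec:summary}. The proof of the main theorem occupies Appendices~\ref{app:quark}--\ref{app:sign}.

\section{Review of the formalism}\label{sec:formalism}

We use a Euclidean metric and $\int_k=\int d^4k/(2\pi)^4$. The propagator of a quark of flavor $f$ obeys
\begin{equation}\label{gap}
S_f^{-1}(p)=i\gamma\cdot p+m_f+\frac43\int_k\mathcal G_{\mu\nu}(k)\,\gamma_\mu S_f(p-k)\gamma_\nu ,
\qquad \mathcal G_{\mu\nu}=\frac{4\pi\alpha(k^2)}{k^2}\,T_{\mu\nu}(k),
\end{equation}
where $T_{\mu\nu}$ is the transverse projector. The factor $Z_2$ has been absorbed into $S_f$, the mass $m_f$ is the bare mass, and any ultraviolet regulator is included in the effective coupling $\alpha$. We set $m_u=m_d=m_l$.

For a color singlet with given flavors on the three lines, the Faddeev equation is
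\begin{align}
\Psi&=K\Psi,\qquad K=K_{12}+K_{23}+K_{31},\label{FE}\\
(K_{12}\Psi)(p_1,p_2,p_3)&=\frac23\int_k\mathcal G_{\mu\nu}(k)\,[\gamma_\mu S_1(p_1-k)]\otimes[\gamma_\nu S_2(p_2+k)]\,\Psi(p_1-k,p_2+k,p_3).\nonumber
\end{align}
The amplitude carries three Dirac indices. In the rest frame $P=(\bm 0,iM)$, and $p_i=\xi_iP+q_i$ with real $q_i$, $\sum q_i=0$, and partitioning parameters satisfying $\sum\xi_i=1$.

\subsection{Flavor structure}\label{sec:flavor}

A flavor-diagonal kernel acts separately on each ordered triple of flavors. By the Pauli principle one ordering determines the others. For example, $\Psi_{dus}=\pi_{12}\Psi_{uds}$, where $\pi_{12}$ exchanges the momenta and Dirac indices of the first two quarks. Isospin zero and one mean $\Psi_{dus}=\mp\Psi_{uds}$. With the strange quark on the third line we therefore have
\begin{equation}\label{sectors}
\Lambda:\ \ \pi_{12}\Psi=-\Psi,\qquad\qquad \Sigma,\Sigma^*:\ \ \pi_{12}\Psi=+\Psi .
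\end{equation}
The $\Xi$ and $\Xi^*$ are even solutions with strange quarks on the first two lines. Thus the $\Lambda$ and the $\Sigma$ share the operator $K$, but they belong to different invariant subspaces. The permutations that connect these subspaces move the strange quark. They commute with $K$ for $m_s=m_l$, but not otherwise.

Refs.~\cite{SF,MPS} write the octet amplitude as $\Psi^AF^A+\Psi^SF^S$. Here $(F^A,F^S)$ is the $SU(3)$ flavor doublet, odd and even in the first two quarks, and $(\Psi^A,\Psi^S)$ transforms in the same way under permutations. This ansatz omits the singlet component of the $\Lambda$ and the decuplet component of the $\Sigma$ (see Ref.~\cite{Torcato} for this mixing).

Let $K^{[k]}$ be the kernel with the strange quark on line $k$. Let $n_k$ be the matrix, in the basis $(F^A,F^S)$, of the projector that puts it there. The terms ending in $s$ are $(uds-dus)/\sqrt3$ in $F^A_\Lambda$ and $\sqrt{2/3}\,uus$ in $F^S_{\Sigma^+}$, and there are none in $F^S_\Lambda$ and $F^A_{\Sigma^+}$. Hence $n_3={\rm diag}(\frac23,0)$ for the $\Lambda$ and $n_3={\rm diag}(0,\frac23)$ for the $\Sigma$. Permuting the lines, we find that the ansatz leads to the kernels
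\begin{equation}\label{proj}
K_{\Sigma/\Lambda}=\sum_kn_kK^{[k]}=\frac13\sum_kK^{[k]}\pm\frac13\sum_kD_kK^{[k]} .
\end{equation}
The matrix $D_k$ represents the exchange of the two lines other than $k$, with $D_3={\rm diag}(-1,1)$ and $\sum_kD_k=0$.

The argument for degeneracy in Ref.~\cite{SF} is that the flavor matrices agree for all members of a multiplet. This is true after summing over the position of the strange quark, since $\sum_kn_k=1$. In the equation, however, each position comes with its own propagators, and the last term of Eq.~\eqref{proj} remains. The question is whether it shifts the masses.

\subsection{Effective coupling and scaling variables}\label{sec:coupling}

Let $\omega$ be the momentum scale of the interaction. We define
\begin{equation}\label{scaling}
v=\frac{\omega}{m_l},\qquad \mu_i=\frac{m_i}{m_l},\qquad x=\frac{m_l}{m_s},\qquad
\varphi_v(t)=\frac{8\pi}{3v}\,\frac{\alpha(\omega^2t)}{t},
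\end{equation}
and compare profiles in the norm $\|\varphi\|=\int d^3k\,\sup_{t\ge\bk^2}(1+t)^5|\varphi(t)|$.

Fix a shape $\hat\varphi\geq0$ that is continuous for $t>0$, has finite norm, decreases faster than any power, and satisfies $\int d^3k\,\hat\varphi(\bk^2)=(2\pi)^3$. We consider small $v$ and real profiles $\varphi_v$ close to $\varphi=g\hat\varphi$, where $g>0$. We also fix an arbitrary $x_0\in(0,1)$. The symbol $o(1)$ denotes a quantity that vanishes as $v+\|\varphi_v-\varphi\|\to0$ at fixed $g$, uniformly for $x_0\le x\le1$.

The main example is the Maris-Tandy coupling \cite{MT} employed in Ref.~\cite{SF},
\begin{equation}\label{MT}
\alpha(k^2)=\pi\eta^7\Big(\frac{k^2}{\LIR^2}\Big)^2e^{-\eta^2k^2/\LIR^2}+\alpha_{\rm UV}(k^2),
\end{equation}
whose tail $\alpha_{\rm UV}$ is bounded and falls like $1/\ln k^2$. It enters our class in three ways.

(a) Keep only the first term, as in Ref.~\cite{AWW}. With $\omega=\LIR/\eta$ one has exactly
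\begin{equation}\label{MTg}
\varphi_v=g\hat\varphi,\qquad \hat\varphi(t)=\frac{16\pi^{3/2}}3\,te^{-t},\qquad g=\frac{\sqrt\pi\,\eta^3}{2v}=\frac{\sqrt\pi\,\eta^4m_l}{2\LIR}.
\end{equation}
Small $v$ at fixed $g$ means small $\eta$ and heavy quarks.

(b) Add the tail with a cutoff at $k=L\omega$, which may lie far above the quark masses. This changes $\varphi_v$ by at most $(C_L/v)\int_0^Ldk\,\sup_{t\ge k^2}\alpha_{\rm UV}(\omega^2t)$ in norm. At fixed $v$, $g$ and $L$ the change tends to zero as $\LIR\to\infty$.

(c) Keep all parameters of Eq.~\eqref{MT} at their published values, and multiply $\alpha$ by a continuous cutoff $c(k^2/\omega^2)\geq0$ of compact support with $c(0)=1$. Let $\omega\to\infty$ with $v$ proportional to $\alpha(\omega^2)$, so that the cutoff lies below the quark masses. Then $\varphi_v$ converges to a multiple of $c(t)/t$. Indeed, the region $|\bk|<(\LIR/\omega)^{1/2}$ contributes $O(\omega^{-1/2}\ln\omega)$ to the norm, and elsewhere $\alpha(\omega^2t)/\alpha(\omega^2)$ is bounded and tends to one.

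To the profile $\varphi$ we associate the three-body Schr\"odinger operator at zero total momentum,
\begin{equation}\label{H}
H=H_0-\sum_{i<j}U(r_{ij}),\qquad H_0=\sum_i\frac{\bp_i^2}{2\mu_i},\qquad
U(r)=\int\frac{d^3k}{(2\pi)^3}\,\varphi(\bk^2)\,e^{i\bk\cdot\bm r}.
\end{equation}
Note that $|U|\le U(0)=g$. We write $e$ for the lowest eigenvalue of $H$ and $\psi$ for its normalized eigenfunction, and set
\begin{equation}\label{h}
h_{ij}=\av{\psi,-\nabla^2U(r_{ij})\,\psi},\qquad h_0=-\nabla^2U(0)>0,\qquad \Dhf=v^4m_l\,h_0 .
\end{equation}

\section{Results}\label{sec:results}

\subsection{Spectrum for a flavor-blind kernel}

The momentum partitioning and the space of amplitudes used in the following statement are specified in Appendices~\ref{app:quark} and~\ref{app:faddeev}.

\begin{theorem}\label{thm}
Given $\hat\varphi$ and $x_0$, there are constants $g_0$ and $C_0$ with the following property. Let $g\ge g_0$, let $v+\|\varphi_v-g\hat\varphi\|$ be sufficiently small, depending on $g$, and let $x_0\le x\le1$.

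(i) Equation~\eqref{gap} has a covariant solution that continues analytically to all momenta required in Eq.~\eqref{FE}. For each quark content, the lowest solutions of Eq.~\eqref{FE} allowed by the Pauli principle are the corresponding members of a $\frac12^+$ octet and a $\frac32^+$ decuplet. Their masses are real and satisfy
\begin{equation}\label{mass}
M_B=\overline M+v^4m_l\Big[\sum_{i<j}\frac{h_{ij}}{6\mu_i\mu_j}\av{\bs_i\cdot\bs_j}_B+o(1)\Big].
\end{equation}
Here $\overline M=\sum_im_i+v^2m_l\,[3g+e+o(1)]$ depends only on the quark content, and the spin factors are those of Table~\ref{tab}.

(ii) The spin splittings are
\begin{equation}\label{split}
\begin{aligned}
M_\Sigma-M_\Lambda&=\tfrac23(1-x)\,\Dhf\,(1+r_1),&\qquad M_\Delta-M_N&=\Dhf\,(1+r_2),\\
M_{\Sigma^*}-M_\Sigma&=x\,\Dhf\,(1+r_3),& M_{\Xi^*}-M_\Xi&=x\,\Dhf\,(1+r_4),
\end{aligned}
\end{equation}
with $|r_j|\le C_0g^{-1/2}<1$. For every $x_0\le x<1$,
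\begin{equation}\label{order}
M_N<M_\Lambda<M_\Sigma<M_\Xi,\qquad M_\Delta<M_{\Sigma^*}<M_{\Xi^*}<M_\Omega .
\end{equation}
\end{theorem}

\begin{table}[t]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c||c|c|c|c|}\hline
 & $N$ & $\Lambda$ & $\Sigma$ & $\Xi$ & $\Delta$ & $\Sigma^*$ & $\Xi^*$ & $\Omega$\\ \hline\hline
lines $1,2,3$ & $lll$ & $lls$ & $lls$ & $ssl$ & $lll$ & $lls$ & $ssl$ & $sss$\\ \hline
$\av{\bs_1\cdot\bs_2}$ & $1$ & $-3$ & $1$ & $1$ & $1$ & $1$ & $1$ & $1$\\ \hline
$\av{\bs_1\cdot\bs_3}=\av{\bs_2\cdot\bs_3}$ & $-2$ & $0$ & $-2$ & $-2$ & $1$ & $1$ & $1$ & $1$\\ \hline
shift & $-3$ & $-3$ & $1-4x$ & $x^2-4x$ & $3$ & $1+2x$ & $x^2+2x$ & $3x^2$\\ \hline
\end{tabular}
\caption{Spin factors in Eq.~\eqref{mass}. The last row is $M_B-\overline M$ in units of $\Dhf/6$, up to terms of order $g^{-1/2}$.}\label{tab}
\end{table}

For the interactions (a) and (b) one has $h_0=5g/2$. The width parameter then cancels from the leading term, and
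\begin{equation}\label{MTsplit}
M_\Sigma-M_\Lambda=\frac{5\sqrt\pi}{6}\,\frac{\LIR^3\,(m_s-m_l)}{m_l^2\,m_s}\,\big[1+O(g^{-1/2})\big].
\end{equation}
The error is relative, so the sign is established also for $m_s$ arbitrarily close to $m_l$. At a fixed mass ratio the splitting is of the same order as $M_\Delta-M_N$. It comes from the same part of one-gluon exchange, which is weaker for a pair containing the heavier quark.

The difficulty in the proof is that the splitting is only of order $v^2$ relative to the binding energy. The effects of retardation and of the quark self-energy need not be that small. We do not expand them. Instead we attach an auxiliary parameter to the lower components of each dressed propagator, and show that everything independent of these parameters is exactly independent of spin.

\subsection{Splitting near the symmetric point}

We now allow arbitrary quark masses and any flavor-diagonal kernel whose flavor dependence enters through the masses, such as that of Ref.~\cite{MPS}. Take $\xi_i=1/3$ and restrict to $J^P=\frac12^+$ at fixed $J_z$. We call the nucleon solution at $m_i=m_l$ \emph{regular} if three conditions hold:
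\begin{enumerate}
\item $K$ is a holomorphic family of bounded operators in $(M,m_1,m_2,m_3)$ near this point.
\item $1-K$ is Fredholm there, and its right and left null spaces each consist of one permutation doublet, $\Psi^{A,S}$ and $\bar\Psi^{A,S}$.
\item $\mathcal N=\bar\Psi^A(\partial_MK)\Psi^A=\bar\Psi^S(\partial_MK)\Psi^S$ does not vanish.
\end{enumerate}
These conditions express that the nucleon is an isolated simple pole. Define
\begin{equation}\label{slopes}
c_A=-\frac1{\mathcal N}\,\bar\Psi^A\frac{\partial K}{\partial m_3}\Psi^A,\qquad
c_S=-\frac1{\mathcal N}\,\bar\Psi^S\frac{\partial K}{\partial m_3}\Psi^S .
\end{equation}

\begin{proposition}\label{prop}
If the nucleon is regular, then both the full equation~\eqref{FE} and the projected kernels~\eqref{proj} give
\begin{equation}\label{first}
M_\Sigma-M_\Lambda=(c_S-c_A)\,(m_s-m_l)+O\big((m_s-m_l)^2\big).
\end{equation}
\end{proposition}

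\begin{proof}
Each sector in Eq.~\eqref{sectors} contains one null vector, and $\mathcal N\ne0$. The implicit function theorem therefore gives a holomorphic mass in each sector. Differentiating $\Psi=K\Psi$ and applying the left null vector shows that the slopes are $c_A$ and $c_S$.

The projected kernels act on doublets, where the null space is again one-dimensional. The three values of $k$ in Eq.~\eqref{proj} contribute equally to the first-order matrix element, which is thus $\bar\Psi(1\pm D_3)(\partial_{m_3}K)\Psi=-2\mathcal Nc_{S/A}$. The matrix element of $\partial_MK$ is $2\mathcal N$, so the slopes are the same.
\end{proof}

The numbers $c_A$ and $c_S$ play the role of the two independent Gell-Mann--Okubo parameters \cite{GMO}. Degeneracy would require them to coincide. Equation~\eqref{slopes} allows this to be tested with existing nucleon amplitudes. In rainbow-ladder the only further input is $\partial S/\partial m$.

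\begin{corollary}\label{cor}
Under the conditions of Theorem~\ref{thm} the nucleon is regular and
\[
c_S-c_A=\frac{2\Dhf}{3m_l}\,\big[1+O(g^{-1/2})\big]>0 .
\]
Hence the $SU(3)$-symmetric ansatz also gives $M_\Lambda<M_\Sigma$ for small $m_s-m_l>0$.
\end{corollary}

The proof is at the end of Appendix~\ref{app:sign}. Now suppose that the parameters are moved out of this regime along a path on which $K$ varies analytically and the nucleon stays regular. Then $c_S-c_A$ is analytic along the path and not identically zero, so it can vanish only at isolated points. We have not proved that such a path reaches the physical point.

\section{Summary}\label{sec:summary}

We constructed the octet and decuplet solutions of the covariant rainbow-ladder Faddeev equation in a heavy-quark regime and determined their ordering and their spin splittings. The flavor-blind kernel places the $\Lambda$ below the $\Sigma$, by the amount given in Eqs.~\eqref{split} and~\eqref{MTsplit}. The general statement that flavor exchange is needed to separate them \cite{SF,MPS} is therefore false. It fails both for the full equation and for the projected one on which the numerical work is based.

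We do not know how much of the observed splitting rainbow-ladder produces at the physical quark masses, and our results do not exclude that it is small there. Equations~\eqref{sectors} and~\eqref{slopes} give two ways of computing it. This contribution has to be known before the remainder can be attributed to meson exchange.

\appendix

\section{The dressed quark propagator}\label{app:quark}

In this appendix and the next, $g$ is fixed and we assume only that
\begin{equation}\label{deep}
e<-\tfrac32\,g
\end{equation}
for all quark contents and all $x_0\le x\le1$. Appendix~\ref{app:sign} shows that this holds for large $g$. Constants $c,C>0$ are independent of $v$ and $x$. For a number or vector $y$ we write $\av y=(1+|y|^2)^{1/2}$, and we fix $\delta=1/16$.

\subsection{Variables}

We measure energies in units of $v^2m_l$ and spatial momenta in units of $\omega$:
\[
q_i=(\omega\bp_i,\,v^2m_l\kappa_i),\qquad \xi_iM=m_i+v^2m_l(g+E_i),\qquad E=\sum_iE_i,\qquad z_i=i\kappa_i-E_i .
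\]
The $\xi_i$ are fixed by requiring $E_i=e/3$ at $E=e$, so that $E_i=e/3+\xi_i(E-e)$. For $M\ge0$ and $E$ at most slightly above $e$, Eq.~\eqref{deep} gives
\begin{equation}\label{routing}
E_i+E_j<-g,\qquad a\le{\rm Re}\,z_i\le\mu_i/v^2+g
\end{equation}
with a fixed $a>0$. The upper end corresponds to real Euclidean momenta.

In these units $\frac23\int_k\mathcal G_{\mu\nu}$ becomes $\int d^3k\,du\,(2\pi)^{-4}\,G_{\mu\nu}(\bk,vu)$, where $u$ is the energy transfer and $G_{\mu\nu}(k)=\varphi_v(k^2)T_{\mu\nu}(k)$. The definition of the norm implies
\begin{equation}\label{Gbound}
|G(\bk,vu)|\le b(\bk)\av{\bk}^{-8}\av{vu}^{-2},\qquad \int d^3k\,b(\bk)\le C .
\end{equation}
The corresponding instantaneous kernel is $G^0_{\mu\nu}(\bk)=\varphi(\bk^2)T_{\mu\nu}(\bk,0)$. We shall use the following observation twice.

\emph{(R) Let $|f(\kappa,\bp)|\le w(\kappa)\av{\bp}^{-n}$ with $0\le n\le6$, where $w$ ranges over functions with uniformly bounded integrals and uniformly small tails. Then the convolution of $f$ with $G-G^0$ is bounded by $o(1)\av\kappa^\delta\av{\bp}^{-n}$.}

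The convolution is bounded by $C\av{\bp}^{-n}$, which proves (R) for $|\kappa|>v^{-1/2}$. For smaller $|\kappa|$, internal energies $|\kappa'|>v^{-1/2}$ contribute only a tail of $w$. In the remaining region $|vu|\le2v^{1/2}$, and dominated convergence in $\bk$ applies.

\subsection{Solution of the gap equation}

We take $\gamma_4={\rm diag}(1,-1)$ and $i\bm\gamma=\left(\begin{smallmatrix}0&\bs\\-\bs&0\end{smallmatrix}\right)$, drop the quark label, and define
\[
\Pi_\pm=\frac{1\pm\gamma_4}2,\qquad s=\frac1{z+\bp^2/2\mu},\qquad \mathcal O=-\frac{i\bm\gamma\cdot\bp}{2\mu},\qquad
\theta=\av\kappa^{-5/8}+v^{5/8}.
\]

\begin{lemma}\label{lem:gap}
For small $v+\|\varphi_v-\varphi\|$, Eq.~\eqref{gap} has a covariant solution with real dressing functions at real momenta. It continues holomorphically to the strip in Eq.~\eqref{routing}, where $|S|\le C/|z|$. Write $S=\tilde s\,\Pi_++Y$ with a number $\tilde s$ and $\Pi_+Y\Pi_+=0$. In every fixed window $a\le{\rm Re}\,z\le a'$,
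\begin{equation}\label{Sbounds}
|\tilde s-s|\le o(1)\,\theta,\qquad |Y|\le Cv^{7/8}\theta,\qquad |Y/v-s\mathcal O|\le o(1)\av{\bp}\,\theta .
\end{equation}
In the window, $S$ is also holomorphic in $\mu$, with the same bounds, on a complex neighborhood independent of $v$.
\end{lemma}

\begin{proof}
\emph{Reference propagator.} Add $g(\Pi_++2\Pi_-)$ to the bare inverse propagator and call the result $S_0^{-1}$. With $d=2\mu+v^2(3g-z)$ and $Q=zd+\bp^2$,
\[
S_0^{-1}=\begin{pmatrix}z&\bs\cdot\bp/v\\-\bs\cdot\bp/v&d/v^2\end{pmatrix},\qquad
S_0=\frac1Q\begin{pmatrix}d&-v\,\bs\cdot\bp\\ v\,\bs\cdot\bp&v^2z\end{pmatrix}.
\]
Put $z=y+i\kappa$ and $\hat\mu=\mu+\frac32v^2g$. Then ${\rm Re}\,Q\ge\hat\mu y+v^2\kappa^2+\bp^2$ and ${\rm Im}\,Q=2\kappa(\hat\mu-v^2y)$. If $v^2y\le\hat\mu/2$, then $|{\rm Im}\,Q|\ge\hat\mu|\kappa|$. Otherwise ${\rm Re}\,Q\ge\hat\mu|\kappa|$. Therefore
\begin{equation}\label{Q}
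|Q|\ge c\,(|z|+\bp^2+v^2|z|^2).
\end{equation}
A change $\Delta\mu$ alters $Q$ by $2z\Delta\mu$, so this bound persists for slightly complex $\mu$. The upper entry of $S_0$ differs from $s$ by $\bp^2s\,(d-2\mu)/(2\mu Q)$. With $\rho=|z|+|\bp|$, Eq.~\eqref{Q} gives
\begin{equation}\label{S0}
|S_0|\le C/\rho,\qquad |S_0-s\Pi_+|\le Cv|z|^{-1/2}.
\end{equation}

Write $S=S_X=(S_0^{-1}+X)^{-1}$. On each line ${\rm Re}\,z=y$ the gap equation reads
\[
X=\Phi(X):=2\int\frac{d^3k\,du}{(2\pi)^4}\,G_{\mu\nu}(\bk,vu)\,\gamma_\mu S_X(\kappa-u,\bp-\bk)\gamma_\nu-g(\Pi_++2\Pi_-).
\]
We solve it among continuous functions with the norm $\sup|X|\rho^{-\delta}$.

\emph{The term $\Phi(0)$.} By Eqs.~\eqref{Gbound} and~\eqref{S0}, replacing $S_0$ by $s\Pi_+$ costs $O(v^{1/2})$. Since $G$ is even, we may subtract $iu/(1+u^2)$ from $s$. The difference is absolutely integrable in $u$, with $L^1$ norm at most $C\ln(2+\rho+|\bk|)$ and with $\int du/2\pi$ equal to $1/2$. Thus $|\Phi(0)|\le C\ln(2+\rho)$. Moreover, $T_{\mu\nu}(\bk,0)\gamma_\mu\Pi_+\gamma_\nu=\Pi_++2\Pi_-$, so $\Phi(0)\to0$ uniformly on bounded sets of $\rho$. In a fixed window it follows that $\|\Phi(0)\|=o(1)$.

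\emph{Far from the mass shell.} Whenever $|XS_0|,|X'S_0|\le1/2$,
\begin{equation}\label{lip}
|S_X-S_{X'}|\le C\rho^{\delta-2}\|X-X'\| .
\end{equation}
For $y$ above a large constant, $\Phi$ therefore has Lipschitz constant at most $C/y$ on the unit ball, and $\|\Phi(0)\|\le Cy^{-\delta}\ln y$. It is a contraction of that ball. At real momenta the iteration may be started from the bare propagator, so the solution is covariant with real dressing functions.

\emph{In the window.} Enlarge $a'$ so that the two regions overlap. On a small ball, $S_X-S_0=-S_0X(1+S_0X)^{-1}S_0$. Replacing $S_0$ by $s\Pi_+$ in this expression costs at most $Cv|z|^{\delta-3/2}$, which is integrable. By (R), $\Phi$ then converges uniformly on the ball to the holomorphic map
\[
\Phi^0(X)=-2\int\frac{d^3k\,d\kappa'}{(2\pi)^4}\,G^0_{\mu\nu}\,\gamma_\mu\big[s^2\,\Pi_+X(1+s\Pi_+X)^{-1}\Pi_+\big](\kappa',\bp-\bk)\,\gamma_\nu .
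\]
The derivatives converge on a smaller ball. The derivative $\mathcal D$ of $\Phi^0$ at $X=0$ takes values in functions independent of $\kappa$. It annihilates such functions, because $\int d\kappa\,s^2=0$. Hence $\mathcal D^2=0$ and $(1-\mathcal D)^{-1}=1+\mathcal D$. The map $X\mapsto X-(1+\mathcal D)(X-\Phi(X))$ is thus a contraction of a fixed small ball, and its fixed point has norm $o(1)$.

By uniqueness the two constructions agree on the overlap. The fixed point is holomorphic in $E_i$, and in the window also in $\mu$. An imaginary shift of $E_i$ is a translation of $\kappa$. The solutions on the different lines therefore form the analytic continuation of the Euclidean one. In particular, the upper block of $S$ is a multiple of the unit matrix.

\emph{The bounds.} In the window, $S-S_0=-S_0XS=-SXS_0$ with $|XS|,|SX|\le o(1)\rho^{\delta-1}$. Together with Eq.~\eqref{S0} and $|z|^{-1/2}\le Cv^{-1/8}\theta$, this gives the first two bounds in Eq.~\eqref{Sbounds}. It also gives $|Y-Y_0|\le o(1)v\theta$, where $Y_0$ is the corresponding part of $S_0$. Finally, $|Q^{-1}-s/2\mu|\le Cv^2$ and $|z/Q|\le C$. Hence $|Y_0/v-s\mathcal O|\le Cv\av{\bp}\le Cv^{3/8}\av{\bp}\theta$.
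\end{proof}

\section{Faddeev equation at small velocity}\label{app:faddeev}

Let $\kappa$ and $\bp$ now denote the two relative energies and the six relative momentum components. For $n=4,5,6$, let $\mathcal B_n$ be the space of continuous amplitudes with finite norm $\sup|\Psi|\av{\bp}^n\av\kappa^{-\delta}$. We solve Eq.~\eqref{FE} in $\mathcal B_4$.

\subsection{Bounds on the kernel}

Let $K_{ij}[f,f']$ be the pair operator with its propagators replaced by continuous matrix functions $f,f'$. Let $K^0_{ij}[f,f']$ be the same operator with $G^0$ in place of $G$.

\begin{lemma}\label{lem:K}
If $|f|,|f'|\le\theta$, then $\|K_{ij}[f,f']\|\le C$ on $\mathcal B_n$. If $|f|,|f'|\le\av\kappa^{-5/8}$, then $K^0_{ij}[f,f']$ is bounded, its values are bounded in $\kappa$, and $\|K_{ij}[f,f']-K^0_{ij}[f,f']\|=o(1)$. Each additional factor $\av{\bp}$ in $f$ or $f'$ lowers the index $n$ of the target space by one.
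\end{lemma}

\begin{proof}
The spatial weights are controlled by Eq.~\eqref{Gbound}. The internal energies are $\kappa_1'=\kappa_1-u$ and $\kappa_2'=\kappa_2+u$, and $\av{\kappa'}\le C\av{\kappa_1'}\av{\kappa_2'}$. The product of the two decaying factors and the weight is thus at most $C\av{\kappa_1'}^{-9/16}\av{\kappa_2'}^{-9/16}$. By the Cauchy--Schwarz inequality this has a bounded integral and small tails, uniformly in $\kappa_3$. Together with (R), this proves the statements about $K^0_{ij}$.

For the terms containing $v^{5/8}$ we use $\av{\kappa'}\le C\av\kappa\av u$ and the retardation factor in Eq.~\eqref{Gbound}. They are bounded by multiples of
\[
\int du\,\av{vu}^{-2}\av u^\delta\big(v^{5/8}\av{\kappa_1-u}^{-5/8}+v^{5/4}\big)\le Cv^{1/4-\delta}.\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:gap} and~\ref{lem:K}, for $E$ in a fixed window $K$ differs by $o(1)$ in norm from $K^0=\sum_{i<j}K^0_{ij}[s_i\Pi_+,s_j\Pi_+]$.

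\subsection{The instantaneous equation}

The operator $K^0$ never decreases the number of lower Dirac indices, so it is block triangular. Let $U_{ij}$ be the potential of the pair $ij$, a convolution in momentum space, and define at fixed $\kappa_3$
\[
Z_{12}\Psi=U_{12}\int\frac{d\kappa_1}{2\pi}\,s_1s_2\Psi,\qquad Z=Z_{12}+Z_{23}+Z_{31}.
\]
The diagonal block of $K^0$ is $Z$ for three upper indices, $Z_{ij}$ if only the spectator index is lower, and zero otherwise. The residue calculation in the next proof is known from three-dimensional reductions \cite{Bijtebier}. The compactness step is Faddeev's connectedness argument.

\begin{lemma}\label{lem:Z}
For real $E_i$ satisfying Eq.~\eqref{routing}, each $1-Z_{ij}$ is invertible on $\mathcal B_n$, and $1-Z$ is Fredholm of index zero. Its null space on scalar functions is isomorphic to that of $H-E$.
\end{lemma}

\begin{proof}
Put $a_i=\bp_i^2/2\mu_i-E_i>0$, so that $s_i=(a_i+i\kappa_i)^{-1}$. The values of $Z_{12}$ depend on the energies only through $\kappa_3$. On such functions $Z_{12}=U_{12}R$ with $R=(a_1+a_2-i\kappa_3)^{-1}$. For ${\rm Im}\,\kappa_3\ge0$ we have $|R|\le|E_1+E_2|^{-1}<1/g$. The convolution $U_{12}$ has norm $g$ on bounded functions. Its norm is arbitrarily close to $g$ with the equivalent weight $(1+\beta|\bp|)^n$ and small $\beta$. So $1-U_{12}R$ is inverted by its Neumann series, and $(1-Z_{12})^{-1}=1+(1-U_{12}R)^{-1}Z_{12}$.

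A product such as $Z_{12}Z_{23}$ is compact. To see this, approximate $\varphi$ in weighted $L^1$, and $s_i$ in the norm $\sup\av{\kappa_i}^{5/8}|s_i|$, by continuous functions of compact support. The product becomes an integral over all eight relative variables, with a continuous kernel that is compactly supported in every variable on which it depends. The Arzel\`a--Ascoli theorem then applies. Consequently $1-Z$ differs by a compact operator from the invertible product $(1-Z_{12})(1-Z_{23})(1-Z_{31})$.

Let $\Psi=Z\Psi$. Then $\Psi=f_1+f_2+f_3$, where $f_3=Z_{12}\Psi$ depends on $\kappa_3$ and $\bp$, and cyclically. Setting $\chi_3=\int\frac{d\kappa_1}{2\pi}s_1s_2\Psi$, we have
\[
f_3=U_{12}\chi_3,\qquad \chi_3=Rf_3+\int\frac{d\kappa_1}{2\pi}\,\frac{s_1f_1}{a_2-i\kappa_1-i\kappa_3}+(1\leftrightarrow2).
\]
The two integrals are bounded and holomorphic for ${\rm Im}\,\kappa_3\ge0$. By the Neumann series so is $f_3$, and likewise $f_1$ and $f_2$ in their energies. We may therefore close the contours in the upper half-plane. With $y_j=f_j|_{\kappa_j=ia_j}$ this gives
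\begin{equation}\label{chi}
\chi_3=(a_1+a_2-i\kappa_3-U_{12})^{-1}(y_1+y_2).
\end{equation}
At $\kappa_3=ia_3$ it follows that $(H_0-E)\chi_3=y_1+y_2+y_3$. Hence $\phi=\chi_3|_{\kappa_3=ia_3}$ is the same function for all three pairs, $y_3=U_{12}\phi$, and $(H-E)\phi=0$. It is square integrable because $n\geq4$, and it determines $\Psi$ through Eq.~\eqref{chi}.

Conversely, the essential spectrum of $H$ lies above $-g>E$ by the HVZ theorem, so an eigenfunction $\phi$ at energy $E$ decays exponentially \cite{RS}. Its Fourier transform is bounded and continuous. Each iteration of $\phi=(H_0-E)^{-1}\sum U_{ij}\phi$ gains a factor $\av{\bp}^{-2}$. The same formulas then define a null vector in $\mathcal B_6$.
\end{proof}

The ground state $\psi$ is simple and positive in position space \cite{RS}. It is therefore invariant under rotations, reflections and exchanges of equal masses, and is real in momentum space. Let $\Psi_0$ be the corresponding null vector at $E=e$, and define on $\mathcal B_4$ the bounded functional
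\[
\mathcal L(\Psi)=\int\frac{d^6p\,d^2\kappa}{(2\pi)^8}\,\Psi_0\,s_1s_2s_3\,\Psi ,
\]
with the $s_i$ taken at $E=e$. Since $s_1s_2s_3Z$ has a symmetric kernel, $\mathcal L(1-Z)=0$ there.

Let $Z_W$ be $Z_{12}$ with $U_{12}$ replaced by another pair interaction $W$ acting at fixed $\bp_3$. By Eq.~\eqref{chi} we can close the $\kappa_3$ contour on the pole of $s_3$, which gives
\begin{equation}\label{LW}
\mathcal L(Z_W\Psi_0)=\int\frac{d^6p\,d\kappa_3}{(2\pi)^7}\,s_3\,\chi_3W\chi_3=\av{\psi,W\psi}.
\end{equation}
In particular, $\nu:=\mathcal L(\Psi_0)=\mathcal L(Z\Psi_0)=\av{\psi,\sum U_{ij}\psi}=\av{\psi,H_0\psi}-e$ is positive.

\subsection{Reduction to a spin matrix}

Replace the propagator on line $i$ by $\tilde s_i\Pi_++\epsilon_iY_i$, and call the resulting kernel $K(\epsilon)$. The actual equation has $\epsilon_1=\epsilon_2=\epsilon_3=1$. For a spin vector $\tau\in\mathbb C^8$, let $\iota\tau=\Psi_0\tau$, placed in the components with three upper indices. Let $\ell\Psi\in\mathbb C^8$ be $\mathcal L/\nu$ applied to those components of $\Psi$. Following the Feshbach--Schur method, we define
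\[
A=1-K(\epsilon)+\iota\ell,\qquad F(E,\epsilon)=\nu\,(\ell A^{-1}\iota-1).
\]
At $E=e$ the block $1-Z+\iota\ell$ has index zero. It is injective, since applying $\ell$ to a null vector gives first $\ell\Psi=0$ and then $\Psi=0$. By triangularity $1-K^0+\iota\ell$ is invertible on each $\mathcal B_n$.

By Lemmas~\ref{lem:gap} and~\ref{lem:K}, $A^{-1}$ and $F$ are therefore holomorphic and uniformly bounded for $E$ in a fixed disc around $e$ and
\begin{equation}\label{polydisc}
|\epsilon_i|\le c\,v^{-7/8}.
\end{equation}
The amplitude $\Psi=A^{-1}\iota\tau$ satisfies
\begin{equation}\label{schur}
(1-K(\epsilon))\Psi=-\nu^{-1}\iota F\tau .
\end{equation}
Conversely, every solution of the Faddeev equation equals $A^{-1}\iota\ell\Psi$. The solutions thus correspond one-to-one to the null vectors of the $8\times8$ matrix $F$.

At fixed $\epsilon$, the matrix $F$ converges to a scalar function $f^0(E)$ with $f^0(e)=0$. To find its slope, replace $U$ by $\lambda U$ in $Z$, keeping $\iota$, $\ell$ and the $\xi_i$ fixed. At $E=e$ and $\lambda=1$ we have $\partial_\lambda f^0=\mathcal L(Z\Psi_0)=\nu$. By Lemma~\ref{lem:Z} the zero follows the eigenvalue $e(\lambda)$, and $e'(1)=-\nu$. Hence
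\begin{equation}\label{slope}
\partial_Ef^0(e)=1 .
\end{equation}

Rotational invariance gives
\[
F=f_0+\sum_{i<j}f_{ij}\,\bs_i\cdot\bs_j+f_{123}\,\bs_1\cdot(\bs_2\times\bs_3).
\]
Suppose that $\epsilon_i=0$. Then $\Pi_+A\Pi_-=0$ on line $i$, so $F$ depends only on $\Pi_+A\Pi_+$. Since $\Pi_+\gamma_\mu\Pi_+=\delta_{\mu4}\Pi_+$, the matrix $F$ commutes with $\bs_i$. This holds exactly, with the full retardation and dressing.

Consequently $f_{ij}$ is divisible by $\epsilon_i\epsilon_j$. Cauchy's estimates on the polydisc~\eqref{polydisc} bound the terms of degree three and higher, and we obtain
\begin{equation}\label{taylor}
f_{ij}\big|_{\epsilon=1}=\frac{\partial^2f_{ij}}{\partial\epsilon_i\partial\epsilon_j}\Big|_{\epsilon=0}+O(v^{21/8}).
\end{equation}

\subsection{The spin-spin coefficient}

Writing $\partial_i=\partial/\partial\epsilon_i$, we have
\[
\partial_1\partial_2F=\nu\,\ell A^{-1}\big[\partial_1\partial_2K+(\partial_1K)A^{-1}(\partial_2K)+(\partial_2K)A^{-1}(\partial_1K)\big]A^{-1}\iota .
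\]
At $\epsilon=0$ each term contains one $Y_1$ and one $Y_2$. Divide by $v^2$ and regard the two insertions as maps $\mathcal B_6\to\mathcal B_5\to\mathcal B_4$. By the last bound in Eq.~\eqref{Sbounds} and Lemma~\ref{lem:K}, the expression converges uniformly in the disc. Its limit is the same derivative for the kernel $G^0$ and the propagators $s_i(\Pi_++\epsilon_i\mathcal O_i)$.

We evaluate this limit at $E=e$, setting $\epsilon_3=0$ and computing modulo $\epsilon_1^2$ and $\epsilon_2^2$. Put $u_i=(1+\epsilon_i\mathcal O_i)\Pi_+$ and $\bar u_i=\Pi_+(1+\epsilon_i\mathcal O_i)$. Then $u_i\bar u_i=\Pi_++\epsilon_i\mathcal O_i$, and with $\bk=\bp-\bp'$
\[
\bar u(\bp)\gamma_4u(\bp')=1,\qquad
\bar u(\bp)\bm\gamma\,u(\bp')=\frac{\epsilon}{2\mu}\big[\bs\times\bk-i(\bp+\bp')\big].
\]
The product $\bar u=\bar u_1\bar u_2\bar u_3$ therefore satisfies $\bar uK(\epsilon)=(Z+\epsilon_1\epsilon_2Z_W)\bar u$ and $\bar u\iota=\iota$. Here $W$ is the product of the two spatial currents contracted with $G^0$. The part of $W$ that contains both spins is
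\begin{equation}\label{W}
-\frac{\varphi(\bk^2)}{4\mu_1\mu_2}\,(\bs_1\times\bk)\cdot(\bs_2\times\bk).
\end{equation}

Apply $\mathcal L\bar u$ to Eq.~\eqref{schur}. We have $\mathcal L(1-Z)=0$, and $\bar u\Psi=\Psi_0\tau$ at $\epsilon=0$. With Eq.~\eqref{LW} the result is $F=\epsilon_1\epsilon_2\av{\psi,W\psi}$. In the rotationally invariant state $\psi$, the spin product in Eq.~\eqref{W} averages to $\frac23\bk^2\,\bs_1\cdot\bs_2$. Returning to Eq.~\eqref{taylor}, we find for the actual equation
\begin{equation}\label{fij}
f_{ij}(E)=-v^2\Big[\frac{h_{ij}}{6\mu_i\mu_j}+O(|E-e|)+o(1)\Big].
\end{equation}

\subsection{Proof of part (i) of the theorem}

In all cases $m_1=m_2$, so $F$ commutes with the exchange of the first two spins. Hence $f_{123}=0$ and $f_{13}=f_{23}$. The matrix $F$ is then diagonal in the three sectors $(J,\pi_{12})=(\frac12,-),(\frac12,+),(\frac32,+)$, with entries $f_0+\sum f_{ij}\av{\bs_i\cdot\bs_j}_B$.

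By Eq.~\eqref{slope} and Rouch\'e's theorem, each entry has exactly one zero $E_B$ in a small fixed disc around $e$, and this zero is simple. The same is true of $f_0$, whose zero we call $\overline E$. All these zeros tend to $e$. Equations~\eqref{slope} and~\eqref{fij} give
\[
E_B=\overline E+v^2\Big[\sum_{i<j}\frac{h_{ij}}{6\mu_i\mu_j}\av{\bs_i\cdot\bs_j}_B+o(1)\Big],
\]
which is Eq.~\eqref{mass}.

The map $A^{-1}\iota$ commutes with rotations, parity and exchanges of equal masses. The solutions thus have positive parity and the symmetry of their spin vectors, and the Pauli principle leaves precisely the states of Table~\ref{tab}.

Let $\mathcal C$ be the Pauli matrix $\sigma_y$ acting on all three spins. The antilinear map $\Psi(\kappa,\bp)\mapsto\mathcal C\Psi(-\kappa,-\bp)^*$ takes a solution at $E$ to a solution at $E^*$ in the same sector. By uniqueness, $E_B$ is real.

It remains to exclude lower masses $M\ge0$. For $E$ below a large negative constant, $|S_i|\le C/|z_i|\le C|E|^{-3/8}\theta$, and Lemma~\ref{lem:K} gives $\|K\|<1$. On the remaining compact interval below the disc, $1-K^0$ is invertible by Lemma~\ref{lem:Z}. By norm convergence, so is $1-K$. \qed

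\section{Sign of the splittings}\label{app:sign}

\subsection{The coefficients $h_{ij}$}

In this subsection the constants depend only on $\hat\varphi$ and $x_0$. Write $H+3g=H_0+V$ with $V=\sum_{i<j}[g-U(r_{ij})]\ge0$. Because $\hat\varphi\ge0$, the smooth function $V/g$ vanishes only where the three quarks coincide, and its Hessian is positive there. It is also bounded away from zero at infinity.

For such potentials the $n$th eigenvalue of $H_0+V$, divided by $\sqrt g$, converges as $g\to\infty$ to the $n$th eigenvalue of the harmonic approximation \cite{Simon}. The convergence is uniform in $x$, since the eigenvalues are monotone in $x$ and their limits are continuous. Thus $e_0=e+3g=O(\sqrt g)$, which proves Eq.~\eqref{deep} for large $g$. The gap above $e$ is at least $c\sqrt g$.

Integration by parts gives $\av{V\psi,H_0\psi}\ge\frac12\int\psi^2(H_0V)\ge-Cg$. The eigenvalue equation then yields
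\[
\|V\psi\|^2=e_0\av{\psi,V\psi}-\av{V\psi,H_0\psi}\le e_0^2+Cg .
\]
Hence $\|V\psi\|$ and $\|H_0\psi\|$ are $O(\sqrt g)$. As multiplication operators in momentum space, $0\le\partial_xH\le H_0/x_0$. First-order perturbation theory and the gap therefore give $\|\partial_x\psi\|\le C$.

The function $w(r)=h_0+\nabla^2U(r)$ obeys $|w|\le Cg\min(r^2,1)\le C(g-U)$, so that $\|w(r_{ij})\psi\|=O(\sqrt g)$. Since $h_{ij}=h_0-\av{\psi,w(r_{ij})\psi}$, we conclude that
\begin{equation}\label{hest}
h_{ij}=h_0+O(\sqrt g),\qquad \partial_xh_{ij}=O(\sqrt g),
\end{equation}
whereas $h_0$ is proportional to $g$. At $x=1$ all $h_{ij}$ are equal. For the content $lls$ this implies
\begin{equation}\label{hdiff}
h_{12}-xh_{13}=(1-x)h_{13}+(h_{12}-h_{13})=(1-x)\,h_0\,\big[1+O(g^{-1/2})\big].
\end{equation}

\subsection{Proof of part (ii) and of the corollary}

Fix a large $g$. Equations~\eqref{mass} and~\eqref{hest} give the three decuplet-octet splittings in Eq.~\eqref{split}, as well as
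\begin{equation}\label{SL}
v^{-2}(E_\Sigma-E_\Lambda)=\tfrac23(h_{12}-xh_{13})+o(1).
\end{equation}
We must show that the error term contains a factor $1-x$.

By Lemma~\ref{lem:gap}, the reduction to $F$ remains valid for complex $x$ in a fixed disc around $1$, with $\iota$ and $\ell$ kept at their values for $x=1$. The bound $f_{ij}=O(v^2)$ also persists. Thus the $E_B$ and the left side of Eq.~\eqref{SL} are holomorphic and uniformly bounded in this disc.

At $x=1$ permutation symmetry gives $f_{12}=f_{13}=f_{23}$, so $E_\Sigma=E_\Lambda$ exactly. The left side of Eq.~\eqref{SL} divided by $1-x$ is therefore still holomorphic and uniformly bounded. It converges for real $x<1$, and by Vitali's theorem it converges uniformly near $x=1$. The error in Eq.~\eqref{SL} is thus $(1-x)\,o(1)$ on the whole interval $[x_0,1]$. With Eq.~\eqref{hdiff} this proves the first formula in Eq.~\eqref{split}.

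The same bounds show that each $E_B$ differs by $O(1-x)$ from its value at $x=1$. A baryon with $n_s$ strange quarks therefore lies above the nonstrange member of its multiplet by $(m_s-m_l)[n_s+O(v^2)]$. This gives the remaining inequalities in Eq.~\eqref{order} and completes the proof of Theorem~\ref{thm}.

For the corollary, note that $1-K=A-\iota\ell$ is Fredholm, and that $K$ is holomorphic in the masses by Lemma~\ref{lem:gap}. At $x=1$ the null vectors of $F$ with $J=\frac12$ and fixed $J_z$ form one doublet. The right and left null vectors of $1-K$ are obtained from them with $A^{-1}\iota$ and $\ell A^{-1}$. Hence $\mathcal N$ is proportional to $\partial_EF$, which is nonzero, and the nucleon is regular.

Finally, the theorem uses $\xi_i$ that vary with $m_s$, whereas Proposition~\ref{prop} uses $\xi_i=1/3$. A real translation of the relative energies is a similarity transformation of $K$ and leaves the masses unchanged. The masses are holomorphic in the translation, so they are also unchanged by a small imaginary translation, which is a change of the $\xi_i$. The slope of $M_\Sigma-M_\Lambda$ in Eq.~\eqref{split} at $x=1$ therefore equals $c_S-c_A$. \qed

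\end{document}
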